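\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\Kbar{\bar K^{*0}}

\title{Optimal Bounds on T violation in $B \to VV$ Decays\\
in the SM and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive optimal bounds on T-violating triple products (TP's) in $B
\to V_1 V_2$ decays, without using factorization. In the SM the allowed
TP's of a $b \to s$ decay fill a disc, whose radius is an explicit
function of the ratio of its rate to that of its $b \to d$ U-spin
partner. U-spin breaking of any form enters through a single number. In
the symmetry limit we find all the constraints that link the two angular
distributions: CP-conserving measurements fix both TP's up to one angle
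and a twofold ambiguity. For central values of the present data, TP's in
$B^0 \to \phi K^{*0}$ are at most 5.4\% (8\% with 30\% breaking). We
also obtain the smallest new-physics amplitude that can account for a
given TP.
\end{abstract}

\section{Triple Products}

The angular distributions of $B$ decays contain information on CP
violation that is lost in the total rates. An important example is the
asymmetry between events with positive and negative values of a triple
product (TP) $\vec v_1 \cdot (\vec v_2 \times \vec v_3)$ of momenta or
spins. By combining a decay with its CP conjugate one separates a
``true'' TP, which needs a weak phase, from a ``fake'' one, which does
not \cite{Valencia}. Unlike a direct CP asymmetry, a true TP can be
nonzero when all strong phases vanish.

Datta and London \cite{DLtalk,DL} studied TP's in $B \to V_1 V_2$ within
factorization. They found them to be tiny in the standard model (SM) for
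ground-state mesons, and concluded that a large TP would indicate new
physics. The subject was developed further in
Refs.~\cite{DDL,GR,BDDL}, and the SM amplitudes have been computed in
QCD factorization \cite{BRY} and in perturbative QCD \cite{PQCD}.
However, every TP involves a transverse amplitude, and these do not
factorize in general \cite{Kagan,BRY}. The size of the SM background is
now a practical question. LHCb has evidence for a true TP of about 10\%
in $B^+ \to \rho^0 K^{*+}$ \cite{LHCbrhoK}, and has reached a precision
of 0.5\% in $B_s \to \phi\phi$ \cite{LHCbphiphi}.

Flavour symmetry provides an alternative to factorization. The idea of
bounding CP violation in $b \to s$ decays by $b \to d$ rates was
developed by Grossman, Ligeti, Nir and Quinn \cite{GLNQ}. Correlated
bounds for a single final state were found in Ref.~\cite{GRZ}. Raz
\cite{Raz} applied the method to $B \to V_1 V_2$, but only for the rate
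asymmetry. Gronau \cite{Gronau} proved that U-spin partners have
opposite CP rate differences, and Fleischer \cite{Fleischer} used such
partners to extract weak phases from time-dependent angular
distributions. The most recent studies are numerical U-spin and SU(3)
analyses \cite{CKKN,BBJLR}. They find that the $VV$ data are in serious
tension with the symmetry limit, so that a useful bound must allow for
large breaking.

In this paper we determine exactly which TP's the SM allows for a pair
of U-spin partners. We do this at three levels of information: total
rates, polarized rates, and the full CP-conserving angular
distributions. In each case the result cannot be improved without
further input, and in the first two the symmetry breaking is arbitrary.
To our knowledge, none of these three problems has been solved before.

We collect the transversity amplitudes into a vector $A = (A_0,
A_\parallel, A_\perp)$, normalized so that $\|A\|^2 = \sum_\sigma
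|A_\sigma|^2$ is the partial width. Reversing the weak phases gives
$\bar A$. We write
\beq
\Gamma_\sigma = \frac{|A_\sigma|^2 + |\bar A_\sigma|^2}{2} ~, \quad
\Gamma = \sum_\sigma \Gamma_\sigma ~, \quad
f_\sigma = \frac{\Gamma_\sigma}{\Gamma} ~, \quad
a_\sigma = \frac{|\bar A_\sigma|^2 - |A_\sigma|^2}{2\Gamma_\sigma} ~.
\eeq
The two true TP's, and their combined size, are
\beq
t_i = \frac{\im (A_\perp A_i^* - \bar A_\perp \bar A_i^*)}{2\Gamma}
\quad (i = 0, \parallel) ~, \qquad
t = \sqrt{t_0^2 + t_\parallel^2} ~.
\label{tdef}
\eeq
In any theory $t \le 1/2$. When both vector mesons decay to two
pseudoscalars, the corresponding counting asymmetries are
$-(2\sqrt{2}/\pi)\, t_0$ and $-(4/\pi)\, t_\parallel$
\cite{GR,LHCbrhoK}. The fake TP's are given by Eq.~(\ref{tdef}) with a
plus sign in the numerator.

\section{T violation in the Standard Model}

After the top-quark CKM factor is eliminated by unitarity, the effective
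hamiltonian for $\bar b \to \bar q$ transitions ($q = d,s$) takes the
form \cite{BBL}
\beq
H_{eff}^q = \lambda_u^q \, Q_u^q + \lambda_c^q \, Q_c^q + h.c. ~,
\qquad \lambda_p^q = V_{pb}^* V_{pq} ~.
\eeq
The $Q_p^q$ contain the tree, penguin and dipole operators, together
with their Wilson coefficients. We use only the facts that they carry no
weak phase, and that $(Q_p^d, Q_p^s)$ is a U-spin doublet. Two decays
related by $d \leftrightarrow s$ therefore have the amplitudes
\cite{Gronau}
\beq
A^q = \lambda_u^q \, U + \lambda_c^q \, C ~, \qquad
\bar A^q = \lambda_u^{q*} \, U + \lambda_c^{q*} \, C ~,
\label{UC}
\eeq
with the same $U$ and $C$ in the symmetry limit. We treat $U$ and $C$ as
arbitrary complex three-vectors. Annihilation, charm loops and
rescattering are thus included to all orders.

The first step is to bring Eq.~(\ref{UC}) to a form in which only one
CKM parameter appears. Since the Jarlskog invariant $J = |\im
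(\lambda_u^{s*} \lambda_c^s)|$ is nonzero, there is a unique real-linear
map of the complex plane, $L(z) = g z + h z^*$, such that
$L(\lambda_p^s) = \lambda_p^d$ for $p = u,c$. By unitarity this also
holds for $p = t$, so that $L$ takes one unitarity triangle into the
other. Unitarity further gives $\im (\lambda_u^{d*} \lambda_c^d) = -\im
(\lambda_u^{s*} \lambda_c^s)$, and hence $\det L = |g|^2 - |h|^2 = -1$.
We may therefore set $|h| \mp |g| = \kappa^{\pm 1/2}$.

Eliminating $g$ from the two defining equations, we get
\beq
2 i h \, \im (\lambda_u^{s*} \lambda_c^s)
= \lambda_u^d \lambda_c^s - \lambda_c^d \lambda_u^s
= V_{ub}^* V_{cb}^* \, (V_{ud} V_{cs} - V_{us} V_{cd}) ~.
\eeq
The last factor is a minor of a unitary matrix, and has modulus
$|V_{tb}|$. In the standard parametrization of the CKM matrix this
gives, with no approximation,
\beq
\frac{2\sqrt{\kappa}}{1+\kappa} = \frac{1}{|h|}
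= \frac{2J}{|V_{ub} V_{cb} V_{tb}|} = \sin 2\theta_{12} \sin\delta ~.
\label{kappa}
\eeq
For $\sin\theta_{12} = 0.22501$ and $\delta = 1.147 \pm 0.026$
\cite{PDG}, one has $\kappa = 0.0435 \pm 0.0012$.

Now define two phases by $\omega_d + \omega_s = \arg h$ and $\omega_d -
\omega_s = \arg(-g)$. For real $\mu$ and $\nu$,
\beq
L\big( e^{i\omega_s} (\mu + i\nu) \big)
= e^{i\omega_d} \big( \sqrt{\kappa}\, \mu - i \nu/\sqrt{\kappa} \big) ~.
\label{Ldiag}
\eeq
We write $\lambda_p^s = e^{i\omega_s} (\mu_p + i\nu_p)$, and introduce
the complex three-vectors $x = \mu_u U + \mu_c C$ and $y = \nu_u U +
\nu_c C$. The four amplitudes become
\begin{align}
A^s &= e^{i\omega_s} (x + i y) ~, &
A^d &= e^{i\omega_d} \big( \sqrt{\kappa}\, x - i y/\sqrt{\kappa} \big) ~,
\nn\\
\bar A^s &= e^{-i\omega_s} (x - i y) ~, &
\bar A^d &= e^{-i\omega_d} \big( \sqrt{\kappa}\, x + i y/\sqrt{\kappa}
\big) ~.
\label{normal}
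\end{align}
The change of variables has determinant $\pm J$, so $x$ and $y$ are as
arbitrary as $U$ and $C$. The advantage of this form is that they do not
interfere in {\it either} CP-averaged rate:
\beq
\Gamma^s = \|x\|^2 + \|y\|^2 ~, \qquad
\xi^2 \, \Gamma^d = \kappa \|x\|^2 + \|y\|^2/\kappa ~.
\label{rates}
\eeq

Here $\xi = 1$ in the U-spin limit. When the symmetry is broken, we
construct $x$ and $y$ from the matrix elements of the $b \to s$ decay,
and Eq.~(\ref{rates}) defines $\xi$. That is, $\xi^2$ is the factor by
which the CP-averaged $b \to d$ rate would change if its hadronic matrix
elements were replaced by those of its partner. The strong phases and
polarizations of the two decays may differ in any way. Setting $\|x\| =
\sqrt{\Gamma^s} \cos\theta$ and $\|y\| = \sqrt{\Gamma^s} \sin\theta$, we
find
\beq
R \equiv \xi^2 \, \frac{\Gamma^d}{\Gamma^s}
= \kappa \cos^2\theta + \frac{\sin^2\theta}{\kappa} ~, \qquad
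\sin^2\theta = \frac{\kappa (R - \kappa)}{1 - \kappa^2} ~.
\label{theta}
\eeq
In particular $\kappa \le R \le 1/\kappa$. (The lower limit is an exact
form of the bound on $b \to d$ rates of Ref.~\cite{FR}.)

Our first result follows from these equations. {\it For a given $R$, the
values of $(t_0, t_\parallel)$ allowed in the $b \to s$ decay are
precisely those in the disc}
\beq
t \le F(R) \equiv
\frac{\sqrt{\kappa \, (R - \kappa)(1 - \kappa R)}}{1 - \kappa^2} ~.
\label{main}
\eeq
To prove this, we insert Eq.~(\ref{normal}) into Eq.~(\ref{tdef}):
\beq
\Gamma^s \, t_i = \re ( y_\perp x_i^* - x_\perp y_i^* ) ~.
\label{txy}
\eeq
Let $x_e = (x_0, x_\parallel)$ and $y_e = (y_0, y_\parallel)$. The
triangle and Cauchy--Schwarz inequalities give
\beq
\Gamma^s \, t \le |y_\perp| \, \|x_e\| + |x_\perp| \, \|y_e\|
\le \|x\| \, \|y\| = \Gamma^s \sin\theta \cos\theta ~,
\label{CS}
\eeq
and $\sin\theta\cos\theta = F(R)$ by Eq.~(\ref{theta}). Conversely, the
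choice
\beq
x = \sqrt{\Gamma^s} \cos\theta \, (\cos\zeta, \sin\zeta, 0) ~, \qquad
y = \sqrt{\Gamma^s} \sin\theta \, (0, 0, e^{i\eta})
\label{saturate}
\eeq
reproduces both rates and yields $(t_0, t_\parallel) = F \cos\eta \,
(\cos\zeta, \sin\zeta)$. As $\zeta$ and $\eta$ vary, this covers the
disc.

The function $F$ rises from zero at $R = \kappa$ to $1/2$ at $R =
(\kappa + 1/\kappa)/2 \simeq 11.5$. Eq.~(\ref{theta}) shows that $F \le
\sin\theta \le \sqrt{\kappa R}$, so the bound stays below a linear
function of $\xi$. For comparison, extending the theorem of
Ref.~\cite{Gronau} to TP's gives only $t \le R/2$, which is quadratic in
$\xi$. It agrees with Eq.~(\ref{main}) at $R = 2\kappa/(1+\kappa^2)$,
and is weaker for every other $R$.

Eq.~(\ref{main}) also holds if the two terms in Eq.~(\ref{tdef}) are
normalized to their own rates, as in Refs.~\cite{DLtalk,DL}. In that
case the $2t_i$ are imaginary parts of entries in one row of the
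difference of the projectors onto $A^s$ and $\bar A^s$. This difference
has operator norm $\sin\Theta$, where
\beq
\cos\Theta = \frac{|A^{s\dagger} \bar A^s|}{\|A^s\| \, \|\bar A^s\|}
\ge \frac{\big| \|x\|^2 - \|y\|^2 - 2i \, \re x^\dagger y \big|}{\Gamma^s}
\ge |\cos 2\theta| ~.
\eeq
Thus $2t \le \sin 2\theta = 2F$, and Eq.~(\ref{saturate}) again covers
the disc.

The method is not limited to $VV$ states. For two multibody decays
related by $d \leftrightarrow s$, $x$ and $y$ are functions on phase
space, and $|\bar A^s|^2 - |A^s|^2 = 4 \, \im (y x^*)$ at CP-conjugate
points. By the Cauchy--Schwarz inequality, any asymmetry $\int w \,
(|\bar A^s|^2 - |A^s|^2)/2\Gamma^s$ with $|w| \le 1$ is then at most
$2F(R)$, whatever partial waves contribute.

The second result uses the polarized rates. Eq.~(\ref{rates}) can be
written for each polarization separately, with its own $\xi_\sigma$. The
ratio $R_\sigma = \xi_\sigma^2 \Gamma_\sigma^d / \Gamma_\sigma^s$ then
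fixes an angle $\theta_\sigma$ through Eq.~(\ref{theta}). This leaves
the phases $\alpha_i = \arg (x_\perp/x_i)$ and $\eta_\sigma = \arg
(y_\sigma/x_\sigma)$ free, and Eq.~(\ref{txy}) becomes
\beq
t_i = \sqrt{f_i f_\perp} \, \big[
\sin\theta_\perp \cos\theta_i \cos(\alpha_i + \eta_\perp)
- \cos\theta_\perp \sin\theta_i \cos(\alpha_i - \eta_i) \big] ~,
\label{exact}
\eeq
where the $f_\sigma$ refer to the $b \to s$ decay. It follows that
\beq
|t_i| \le \sqrt{f_i f_\perp} \, \sin(\theta_i + \theta_\perp) ~.
\label{polbound}
\eeq
This is optimal, since both TP's reach their limits for $\alpha_i =
\eta_\perp = 0$ and $\eta_i = \pi$.

Eq.~(\ref{exact}) can also force a TP to be nonzero. The direct CP
asymmetries are $a_\sigma^s = \sin 2\theta_\sigma \sin\eta_\sigma$. If
they all vanish, we may take $\eta_\sigma = 0$ or $\pi$, and so
\beq
|t_i| = \sqrt{f_i f_\perp} \; |\cos\alpha_i| \;
|\sin(\theta_\perp \pm \theta_i)| ~.
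\eeq
Unless $\cos\alpha_i = 0$, the SM then {\it requires} a true TP whenever
$R_\perp \ne R_i$. Refs.~\cite{DLtalk,DL} stressed that a TP needs two
kinematically distinct amplitudes. We see that CP-averaged rates can
establish that two such amplitudes are present.

The third result gives all the constraints on the two angular
distributions in the U-spin limit. For a decay to four pseudoscalars,
with helicity angles $\vartheta_{1,2}$ and azimuth $\varphi$, the
distribution is proportional to $|n \cdot \psi|^2$, where $\psi = (A_0,
A_\parallel, i A_\perp)$ and
\beq
n = \Big( \cos\vartheta_1 \cos\vartheta_2 , \;
\tfrac{1}{\sqrt{2}} \sin\vartheta_1 \sin\vartheta_2 \cos\varphi , \;
\tfrac{1}{\sqrt{2}} \sin\vartheta_1 \sin\vartheta_2 \sin\varphi \Big) ~.
\eeq
Its six coefficients form the real symmetric matrix $K = \re \psi
\psi^\dagger$. The CP-conjugate decay gives $\bar K$ in the same way,
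with $\varphi \to -\varphi$. The matrix $S = (K + \bar K)/2$ holds the
CP-conserving observables, including the fake TP's. The matrix $D = (K -
\bar K)/2$ holds the CP-violating ones, with $D_{\perp i} = -\Gamma t_i$
and $D_{\sigma\sigma} = -\Gamma_\sigma a_\sigma$. From the CP-conserving
data of the two decays we form
\beq
X = \frac{S^s - \kappa S^d}{1 - \kappa^2} ~, \qquad
Y = \frac{\kappa \, (S^d - \kappa S^s)}{1 - \kappa^2} ~.
\label{XY}
\eeq
{\it The two decays can be described by the U-spin-symmetric SM if and
only if $X$ and $Y$ are positive semidefinite, $\det X = \det Y = 0$,
and}
\beq
D^s = -D^d = \hat X \, \Omega \, \hat Y^T + \hat Y \, \Omega^T \hat X^T
\quad \mbox{\it for some } \Omega \in O(2) ~.
\label{complete}
\eeq
Here $\hat X$ and $\hat Y$ are any fixed real $3 \times 2$ matrices with
$\hat X \hat X^T = X$ and $\hat Y \hat Y^T = Y$.

For the proof, put $x' = (x_0, x_\parallel, i x_\perp)$ and $y' = i
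(y_0, y_\parallel, i y_\perp)$. Let $M = (\re x', \im x')$ and $N = (\re
y', \im y')$, which are real $3 \times 2$ matrices. Eq.~(\ref{normal})
gives
\bea
S^s &=& M M^T + N N^T ~, \qquad
S^d = \kappa M M^T + N N^T/\kappa ~, \nn\\
D^s &=& -D^d = M N^T + N M^T ~.
\label{MN}
\eea
Hence $X = M M^T$ and $Y = N N^T$, which are positive semidefinite and
of rank at most two. The rows of $M$ and those of $\hat X$ are two
triples of vectors in the plane with the same scalar products.
Therefore $M = \hat X \Omega_1$, and likewise $N = \hat Y \Omega_2$,
with $\Omega_{1,2} \in O(2)$. This is Eq.~(\ref{complete}) with $\Omega
= \Omega_1 \Omega_2^T$. Conversely, if the conditions hold, the choice
$M = \hat X \Omega$, $N = \hat Y$ defines vectors $x$ and $y$ for which
Eq.~(\ref{MN}) returns the given data.

Thus the CP-conserving measurements obey two equations among
themselves. They also determine all twelve CP-violating coefficients,
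up to the angle in $\Omega$ and the sign of $\det\Omega$. For either
sign, each entry of $D^s$ is linear in the sine and cosine of that
angle. Generically, then, one direct CP asymmetry suffices to predict
both true TP's in both decays, with at most a fourfold ambiguity.

Part of this structure survives large U-spin breaking. Suppose, as in
the approach of Ref.~\cite{Fleischer}, that only the ratios
$U_\sigma/C_\sigma$ are the same in the two decays. Then $A_\sigma^d$
and $\bar A_\sigma^d$ in Eq.~(\ref{normal}) are both multiplied by an
arbitrary nonzero complex number $z_\sigma$, with $\xi_\sigma =
1/|z_\sigma|$. The quantities $G_{\sigma\tau} = A_\sigma A_\tau^* - \bar
A_\sigma \bar A_\tau^*$ now satisfy $G_{\sigma\tau}^d = - z_\sigma
z_\tau^* \, G_{\sigma\tau}^s$. If the direct asymmetries are nonzero,
the diagonal entries give $R_\sigma = -a_\sigma^s / a_\sigma^d$. Under
this assumption Eq.~(\ref{polbound}) can be evaluated with no knowledge
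of the $\xi_\sigma$.

In addition, $|G_{\perp i}|^2 / G_{\perp\perp} G_{ii}$ is then the same
in the two decays. In terms of the T-violating phase $2\Delta_i = \arg
(A_\perp A_i^*) - \arg (\bar A_\perp \bar A_i^*)$, this ratio equals $(1
+ I_i)/2$, where
\beq
I_i = \frac{1 - \sqrt{(1 - a_i^2)(1 - a_\perp^2)} \, \cos 2\Delta_i}
{a_i \, a_\perp} ~.
\label{invariant}
\eeq
The relations $I_i^s = I_i^d$ involve neither the $z_\sigma$, nor any
branching ratio, nor the values of the CKM parameters.

So far we have considered decays that identify the flavour of the $B$.
In $B_s \to \phi\phi$ and $B_s \to K^{*0} \Kbar$ the TP's are measured
in untagged, time-integrated samples, and mixing contributes
\cite{GR,BDDL}. We neglect CP violation in the mixing itself, which is
of order $10^{-5}$ in the SM, and choose $\lambda_t^s$ real. The mass
eigenstates are then CP eigenstates, with lifetimes $\tau_L < \tau_H$.
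Write $A^s = E + iO$ and $\bar A^s = E - iO$, so that $(E,O)$ is $(x,y)$
rotated through the angle $\omega_s$. Applying Eq.~(\ref{Ldiag}) to
$\lambda_t^s$, we see that $|\sin\omega_s| = \sin\chi$, where $\chi$ is
the value of $\theta$ for $R = |V_{td}/V_{ts}|^2$. The central CKM
parameters of Ref.~\cite{PDG} give $|V_{td}/V_{ts}|^2 - \kappa \simeq
1.0 \times 10^{-4}$, and so $\chi \simeq 0.002$. By the triangle
inequality,
\beq
\|E\| \, \|O\| \le \|x\| \, \|y\| + \Gamma^s \sin\chi \cos\chi
\le \Gamma^s \, (F + \chi) ~.
\label{EO}
\eeq

The two eigenstates decay with amplitudes proportional to $(E_0,
E_\parallel, iO_\perp)$ and $(iO_0, iO_\parallel, E_\perp)$, and they add
incoherently with weights $\tau_L$ and $\tau_H$. The untagged TP's are
therefore
\beq
t_i^{\rm unt} = \frac{\tau_L \, \re (O_\perp E_i^*)
- \tau_H \, \re (E_\perp O_i^*)}{e^2 + o^2} ~,
\eeq
where $e^2 = \tau_L \|E_e\|^2 + \tau_H |E_\perp|^2$ and $o^2 = \tau_H
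\|O_e\|^2 + \tau_L |O_\perp|^2$. The steps of Eq.~(\ref{CS}) give
$t^{\rm unt} \le (e/o + o/e)^{-1}$. The ratio $o/e$ differs from
$\|O\|/\|E\|$ by at most a factor $\sqrt{\tau_H/\tau_L}$ in either
direction. Using Eq.~(\ref{EO}) and $\|E\|^2 + \|O\|^2 = \Gamma^s$, we
obtain
\beq
t^{\rm unt} \le \sqrt{\tau_H/\tau_L} \; \big[ F(R) + \chi \big] ~.
\label{untagged}
\eeq
An upper limit on $R$ follows from $\Gamma^s \ge BR/\tau_H$, where $BR$
is the time-integrated branching ratio. Numerically
$\sqrt{\tau_H/\tau_L} \simeq 1.065$ and $\tau_H/\tau_{B^0} \simeq 1.07$
\cite{PDG}.

In order to apply these results to the $\phi$, which is not a U-spin
eigenstate, we need two amplitude relations of a standard type
\cite{Raz,BBJLR}. The neutral $B$ mesons and the hamiltonian are
doublets, $B$ and $H$, so the final state has U-spin 0 or 1. Its orbital
angular momentum equals its total spin, and so its flavour wave function
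is symmetric. Hence two triplets cannot be coupled to U-spin 1. If $V$
is the $2 \times 2$ matrix of vector mesons made of $d$ and $s$ quarks,
the matrix elements $U$ and $C$ are each generated by an expression
\beq
(B V H) \, P_1 + (B H) \, P_2 ~,
\eeq
where $P_1$ and $P_2$ are U-spin invariants, linear and quadratic in the
meson fields. Only the first term produces a single $K^*$. Thus $B^0 \to
V^0 K^{*0}$ and $B_s \to V^0 \Kbar$ obey Eq.~(\ref{UC}) for any
flavourless $V^0$, regardless of $\omega$--$\phi$ mixing. For $\phi =
s\bar s$, comparing the coefficients of $\phi^2$ and $\phi \Kbar$ gives
\beq
{\cal M}(B_s \to \phi\phi) = \sqrt{2} \, {\cal M}(B_s \to \phi\Kbar)
+ {\cal M}(B^0 \to \phi\phi) ~,
\label{phiphi}
\eeq
where ${\cal M} = U$ or $C$, and the $\sqrt{2}$ accounts for identical
particles. No diagram has been neglected. We also use the SU(3) relation
\beq
{\cal M}(B^+ \to \rho^0 K^{*+}) = {\cal M}(B^+ \to \rho^0 \rho^+)
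+ {\cal M}(B^+ \to \Kbar K^{*+})/\sqrt{2} ~.
\label{rhoK}
\eeq
This is Eq.~(68) of Ref.~\cite{Raz}, which carries over from
pseudoscalars because the flavour wave function is again symmetric. For
a relation ${\cal M} = \sum_j c_j {\cal M}_j$, the triangle inequality
gives $\sqrt{\Gamma^d} \le \sum_j |c_j| \, (\Gamma_j^d)^{1/2}$
\cite{GLNQ}, and hence an upper limit on $R$.

The resulting bounds are shown in Table~\ref{bounds}. In units of
$10^{-6}$, the $b \to s$ branching ratios used are 10.0 ($\phi K^{*0}$),
9.2 ($\rho^+ K^{*0}$), 1270 ($J/\psi K^{*0}$), 18.4 ($\phi\phi$) and 4.6
($\rho^0 K^{*+}$) \cite{PDG}. The $b \to d$ inputs are $1.10 \pm 0.29$
($\phi\Kbar$) \cite{LHCbphiK}, $< 0.013$ ($\phi\phi$) \cite{LHCbBdphiphi},
0.91 ($\Kbar K^{*+}$), 41 ($J/\psi\Kbar$) and 24 ($\rho^0\rho^+$)
\cite{PDG}. For $K^{*0}\Kbar$ the ratio is inferred from the
longitudinal-rate ratio and polarizations of Ref.~\cite{LHCbKK}. The
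mean $B^0$ and $B_s$ lifetimes are taken to be equal.

\begin{table}[thb]
\begin{center}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
Process & $b \to d$ input & $BR^d/BR^s$ & $\xi = 1$ & $\xi = 1.3$ &
$\xi = 2$ \\
\hline
$B^0 \to \phi K^{*0}$ & $B_s \to \phi\Kbar$ & 0.11 & 0.054 & 0.079 &
0.130 \\
$B^+ \to \rho^+ K^{*0}$ & $B^+ \to \Kbar K^{*+}$ & 0.099 & 0.049 &
0.073 & 0.123 \\
$B^0 \to J/\psi K^{*0}$ & $B_s \to J/\psi\Kbar$ & 0.032 & -- & 0.021 &
0.061 \\
\hline
$B_s \to K^{*0}\Kbar$ & $B^0 \to K^{*0}\Kbar$ & 0.055 & 0.030 & 0.055 &
0.099 \\
$B_s \to \phi\phi$ & Eq.~(\ref{phiphi}) & $\le 0.14$ & 0.074 & 0.103 &
0.166 \\
$B^+ \to \rho^0 K^{*+}$ & Eq.~(\ref{rhoK}) & $\le 6.8$ & 0.46 & 0.50 &
0.50 \\
\hline
\end{tabular}
\end{center}
\caption{SM upper bounds on $t$ for central values of the inputs; they
are not confidence limits. The first three rows are optimal
[Eq.~(\ref{main})]. The two $B_s$ rows use Eq.~(\ref{untagged}). The
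dash indicates $R < \kappa$.}
\label{bounds}
\end{table}

We have not calculated $\xi$, and the data indicate that it is not
always close to one. At central values, the condition $R \ge \kappa$
requires $\xi \gtrsim 1.16$ in $J/\psi K^*$. Applied to the transverse
rates in $K^{*0}\Kbar$, whose branching ratios are in the ratio 0.026,
it requires $\xi \gtrsim 1.25$ for those amplitudes. For this reason the
table extends to $\xi = 2$, which is a factor of four in rate.

The bounds lie well above the estimates of Refs.~\cite{DL,BRY,PQCD} for
pure penguin decays. For the first three rows this is unavoidable: by
Eq.~(\ref{saturate}), any smaller number must rest on additional data or
on a dynamical assumption. For $B^+ \to \rho^0 K^{*+}$ the rates imply
essentially no suppression. The measured counting asymmetry, $-0.105 \pm
0.027$ \cite{LHCbrhoK}, corresponds to $t_0 = 0.12 \pm 0.03$, which is
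far below the bound.

\section{T violation with New Physics}

Suppose now that a TP is found outside the SM disc. How large must the
new amplitude be, and what does the TP tell us about its chirality?
Lower bounds on new physics in $B \to V_1 V_2$ were obtained in
Ref.~\cite{LSS}, for a SM amplitude with a single weak phase and one new
weak phase. Both restrictions can be removed.

We add arbitrary vectors ${\cal N}$ and $\bar{\cal N}$ to $A^s$ and
$\bar A^s$, for a flavour-specific decay, and measure their size by
\beq
r^2 = \frac{\|{\cal N}\|^2 + \|\bar{\cal N}\|^2}{2\Gamma^s} ~.
\eeq
We assume that the new physics does not affect the $b \to d$ partner or
the determination of $\kappa$. As before $R = \xi^2 \Gamma^d/\Gamma^s$,
where $\Gamma^s$ is the observed rate and $\xi$ refers to the SM matrix
elements. {\it The smallest $r$ compatible with given $t$ and $R$ is the
Euclidean distance, in the quadrant $u, v \ge 0$, between the arc and
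the ellipse}
\beq
\{ u^2 + v^2 = 1 , \; uv \ge t \} \qquad \mbox{\it and} \qquad
\{ \kappa u^2 + v^2/\kappa = R \} ~.
\label{distance}
\eeq

To see this, define $x$ and $y$ from the full amplitudes $A^s$ and $\bar
A^s$ by Eq.~(\ref{normal}), and let $\tilde x$ and $\tilde y$ be their SM
parts. Eq.~(\ref{CS}) is purely algebraic, so the point $(\|x\|,
\|y\|)/\sqrt{\Gamma^s}$ lies on the arc. By the second relation in
Eq.~(\ref{rates}), $(\|\tilde x\|, \|\tilde y\|)/\sqrt{\Gamma^s}$ lies on
the ellipse. Moreover,
\beq
r^2 \, \Gamma^s = \|x - \tilde x\|^2 + \|y - \tilde y\|^2
\ge \big( \|x\| - \|\tilde x\| \big)^2
+ \big( \|y\| - \|\tilde y\| \big)^2 ~,
\eeq
which proves the lower bound. To attain it, choose a closest pair of
points. Take $x$ and $y$ as in Eq.~(\ref{saturate}), with $(\cos\theta,
\sin\theta)$ the point on the arc and $\eta$ adjusted to give $t$. Then
take $\tilde x$ and $\tilde y$ parallel to them, with the lengths given
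by the point on the ellipse.

On the arc $v \ge \sin (\frac12 \arcsin 2t)$, while on the ellipse $v \le
\sqrt{\kappa R}$. This gives the simpler, slightly weaker, form
\beq
r \ge \sin \big( \tfrac12 \arcsin 2t \big) - \sqrt{\kappa R} ~.
\label{NPbound}
\eeq

As an example, consider $B^0 \to \phi K^{*0}$. The R-parity-violating
model of Ref.~\cite{DLtalk} predicted $|t_0| \simeq 0.16$. (The TP's in
this decay have since been found to be consistent with zero
\cite{LHCbphiKTP}, so we use this number only as a benchmark.) By
Eq.~(\ref{main}), the SM could produce such a value only if $R \ge
0.64$. For the central branching ratios this means $\xi \ge 2.4$, or a
violation of U-spin by a factor of almost six in a CP-averaged rate. For
$\xi \le 1.3$, Eq.~(\ref{NPbound}) gives $r \ge 0.07$, whatever the
strong phases and the new operators. Interpreting a TP of this size as
new physics therefore does not depend on factorization.

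The chirality of the new operators cannot be inferred in the same way,
as this needs dynamical input. Write $A_\pm = (A_\parallel \pm
A_\perp)/\sqrt{2}$. For operators of the SM chirality $A_-$ is power
suppressed, and it is known that the TP formed from $A_\perp$ and
$A_\parallel$ tests this \cite{Kagan,DDL}. If $A_- = \bar A_- = 0$, then
$t_\parallel = 0$ and $x_\perp = x_+/\sqrt{2}$, $y_\perp = y_+/\sqrt{2}$.
Eq.~(\ref{txy}) now gives $\Gamma^s |t_0| \le \|x\| \, \|y\|/\sqrt{2}$,
with equality for real $x \propto (1,0,0)$ and $y \propto (0,1,1)$. In
this limit the optimal SM bound becomes $|t_0| \le F(R)/\sqrt{2}$, while
new physics that respects the same helicity rule can reach $|t_0| =
1/(2\sqrt{2}) \simeq 0.35$. A value of $t_0$ between these limits signals
new physics, but does not by itself require a right-handed $b$-quark.

Finally, Eqs.~(\ref{complete}) and (\ref{invariant}) do not require the
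SM TP's to be small. Under the U-spin assumptions stated with them, they
provide tests in pairs such as $B^0 \to \rho^- K^{*+}$ and $B_s \to
\rho^+ K^{*-}$, where tree and penguin amplitudes compete and the size
of a TP alone is not informative.

\section{Summary}

We have found the exact range of true TP's allowed by the SM for a pair
of $B \to V_1 V_2$ decays related by U-spin, with no use of
factorization. The total rates give the optimal bound of
Eq.~(\ref{main}), and the polarized rates give that of
Eq.~(\ref{polbound}). The only hadronic input is the amount of U-spin
breaking in CP-averaged rates, which we have not computed. In the
symmetry limit, Eq.~(\ref{complete}) determines the TP's from
CP-conserving data up to one angle and a sign.

For central inputs and 30\% breaking, the TP's in the pure $b \to s$
penguin decays of Table~\ref{bounds} are limited to about 5--10\%,
whereas no useful limit follows for $B^+ \to \rho^0 K^{*+}$. A TP outside
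the SM disc requires a new amplitude at least as large as the distance
in Eq.~(\ref{distance}). Better measurements of the branching ratio and
angular distribution of $B_s \to \phi\Kbar$ would sharpen the tests in
both $B^0 \to \phi K^{*0}$ and $B_s \to \phi\phi$.

\end{document}
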